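# Exact bounds for the Subset Sum algorithm and for selfish bin packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Epstein, Kleiman and Mestre proved that the Subset Sum algorithm for bin packing uses at most $\lambda\cdot\mathrm{OPT}+1$ bins, where $\lambda=\sum_{i\ge1}1/(2^i-1)\approx1.6067$. We remove the additive term, so the absolute approximation ratio is exactly $\lambda$. The resulting bound $\lfloor\lambda\cdot\mathrm{OPT}\rfloor$ is attained for more than 78% of the values of OPT, and is within one of the worst case for all of them. We also determine the price of anarchy of selfish bin packing with proportional cost sharing. It equals $1.642422\ldots$, and we give its exact value for every upper bound on the item sizes.

## 1. Introduction

An instance $I$ is a finite collection of items with sizes in $(0,1]$. We identify an item with its size and write $s(X)$ for the total size of a set $X$. The set is *feasible* if $s(X)\le1$. A packing is a partition of $I$ into nonempty feasible sets, called bins, and OPT is the least possible number of bins. The *gap* of a bin $B$ is $g(B)=1-s(B)$.

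Throughout, $t\ge1$ is an integer and all items have size at most $1/t$. The unrestricted problem is $t=1$.

The **Subset Sum algorithm** (SS) repeatedly puts a feasible set of unpacked items of maximum total size into a new bin, breaking ties arbitrarily.

In **selfish bin packing**, introduced by Bilò [1], an item $x$ in bin $B$ pays $x/s(B)$. A packing is a *Nash equilibrium* if there are no distinct bins $B,B'$ and item $x\in B$ with $s(B)<s(B')+x\le1$. The *price of anarchy* $\mathrm{PoA}(\alpha)$ is the limit superior, as $\mathrm{OPT}\to\infty$, of the largest ratio between the number of bins of an equilibrium and OPT, over instances with sizes at most $\alpha$.

### Previous results

Put
$$\lambda_t=1+\sum_{i\ge1}\frac1{(t+1)2^i-1},\qquad \lambda=\lambda_1=1.606695\ldots$$
Graham [8] showed that the asymptotic ratio of SS is at least $\lambda$, and Caprara and Pferschy [2] proved an upper bound of about $1.621$. The main theorem of Epstein, Kleiman and Mestre [6] is
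$$\mathrm{SS}\le\lambda_t\,\mathrm{OPT}+1,$$
where the coefficient $\lambda_t$ is optimal. Every SS packing is a First Fit packing for some order of the items, so $\mathrm{SS}\le1.7\,\mathrm{OPT}$ by Dósa and Sgall [4]. Even together, these bounds give no absolute ratio below $1.7$, since both allow 17 bins when $\mathrm{OPT}=10$.

For the price of anarchy, Epstein and Kleiman [5] and Yu and Zhang [10] proved $\mathrm{PoA}(1)\ge1.6416$, and [5] proved $\mathrm{PoA}(1)\le23/14$. Dósa and Epstein [3] later gave a new lower bound. The problem is described as still open in [9]. For $t\ge2$ and $\alpha\in(\frac1{t+1},\frac1t]$, it is shown in [6] that
$$\frac{t^2+\sum_{j\ge1}(t+1)^{-j}2^{-j(j-1)/2}}{t^2-t+1}\ \le\ \mathrm{PoA}(\alpha)\ \le\ \frac{t^2+\frac2{2t+1}}{t^2-t+1},\tag{1}$$
and the lower bound is conjectured there to be the true value.

### New results

**Theorem 1.** On every nonempty instance with sizes at most $1/t$, every run of SS satisfies
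$$\mathrm{SS}<\lambda_t\,\mathrm{OPT}+1-\frac1t .$$
In particular, $\mathrm{SS}\le\lfloor\lambda\,\mathrm{OPT}\rfloor$ on all instances.

Let $f_t(m)$ be the largest number of bins SS can use when the sizes are at most $1/t$ and $\mathrm{OPT}=m$.

**Theorem 2.**

1. For all $t,m\ge1$ we have $f_t(m)>\lambda_tm-1-1/t$. So the largest integer allowed by Theorem 1 exceeds $f_t(m)$ by at most one.
2. $f_1(m)=\lfloor\lambda m\rfloor$ whenever the fractional part of $\lambda m$ exceeds $2\lambda-3$. These $m$ have density $4-2\lambda>0.78$.
3. $\limsup_{m\to\infty}(f_1(m)-\lambda m)=0$. So for $t=1$ the additive constant $0$ is optimal, even for large OPT.

The strong equilibria of the game are exactly the possible outputs of SS [5]. Hence the absolute strong price of anarchy is also exactly $\lambda$.

For the last theorem, define for $k\ge1$
$$K_k=(t+1)2^{k-1},\qquad u_k=\frac1{K_k},\qquad q_k=\begin{cases}t^2,&k=1,\\ K_k/2-1,&k\ge2,\end{cases}\qquad Q_k=q_k(K_k-1)+1,$$
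and put
$$\rho_t=\frac1{t^2-t+1}\left(t^2+\sum_{k\ge2}\frac{2^{k-1}q_k}{Q_2Q_3\cdots Q_k}\right).$$

**Theorem 3.** For every $t\ge1$ and $\alpha\in(\frac1{t+1},\frac1t]$ we have $\mathrm{PoA}(\alpha)=\rho_t$. Moreover, every Nash equilibrium uses at most $\rho_t\,\mathrm{OPT}+5/2$ bins.

For example, $\rho_1=1+\frac12+\frac3{22}+\frac7{1166}+\cdots$.

| $t$ | bounds in [5, 6] | exact value $\rho_t$ (rounded) |
|---|---|---|
| 1 | [1.641632, 1.642857] | 1.642422 |
| 2 | [1.464571, 1.466667] | 1.465556 |
| 3 | [1.326180, 1.326530] | 1.326406 |
| 4 | [1.247771, 1.247863] | 1.247839 |

The value $\rho_t$ lies strictly between the bounds in (1), as shown in Section 4. Thus the conjecture of [6] is false for every $t\ge2$.

**Attribution.** Both upper bounds use the classical method of weight functions, with new weights. Section 3 refines the instances of [8] and [6]. Section 6 uses the chains of perturbed items on separated scales from [5, 6], and its first level is essentially that of [6]. I had access only to the abstract of [3], so the construction in Section 6 may overlap with theirs, and I claim no priority for its case $t=1$. The main new part of Theorem 3 is the matching upper bound.

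Both upper bounds start from the fact that a packing with $N$ bins satisfies
$$N=s(I)+\sum_Bg(B)\le\mathrm{OPT}+\sum_Bg(B).\tag{2}$$
The weights therefore only have to pay for the gaps. We write $w(X)$ for the total weight of a set $X$.

## 2. Proof of Theorem 1

Let $m=\mathrm{OPT}$ and $u=1/(t+1)$. Let $B_1,\dots,B_N$ be the bins of SS in order of creation, with gaps $g_1\le\dots\le g_N$. By the definition of SS,
$$\text{every feasible }Y\subseteq B_j\cup\dots\cup B_N\text{ has }s(Y)\le1-g_j.\tag{3}$$

Each step packs at least a $1/m$ fraction of the remaining total size, and one step suffices once that size is at most 1. So $N=m$ if $m\le2$. If $m=3$, at most $3(2/3)^3<1$ remains after three steps, so $N\le4$. Since $\lambda_t>1+u$ and $3u>1/t$, the theorem holds in these cases. Assume from now on that $m\ge4$.

### An exchange lemma

Call an item of $B_j$ *tiny* if its size is at most $g_j$. Let $T_j$ be the total size of the tiny items of $B_j$.

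**Lemma 4.** For every $j<N$:

- (a) $g_j+T_j\le g_{j+1}$;
- (b) $B_j$ contains an item larger than $g_j+T_j$;
- (c) $g_j<u$.

*Proof.* Let $Y\subseteq B_j\cup\dots\cup B_N$ be feasible and contain no tiny item of $B_j$. By (3), adding a tiny item of $B_j$ to $Y$ keeps it feasible, and then (3) applies again. Adding all the tiny items one at a time gives
$$s(Y)+T_j\le1-g_j=s(B_j).\tag{4}$$
Taking $Y=B_{j+1}$ proves (a).

Let $P$ be the set of non-tiny items of $B_j$. By (4), no feasible set consists of $P$ together with one or more items of later bins.

Add items of $P$ to $B_{j+1}$ as long as one fits, and call the result $Y$. Some $a\in P$ is left out. By (4), $a>1-s(Y)\ge g_j+T_j$, which proves (b).

Any $t$ items form a feasible set, so $|P|\ge t$. Hence $1-g_j\ge s(P)>tg_j$, which proves (c). ∎

### The weights

For $0\le z\le1$ let
$$V(z)=\sum_{n\ge2}\frac{z^n}{2^n-1}=\sum_{i\ge1}\frac{(z/2^i)^2}{1-z/2^i}.$$
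Both $V$ and $V'$ are increasing and convex. The first and second series give, respectively,
$$V(2z)-V(z)=\frac{z^2}{1-z}\quad(0\le z\le\tfrac12),\qquad\qquad\lambda_t=1+u+V(u).\tag{5}$$

Put $G=g_{N-1}<u$ and $\theta=G/(1-G)$, and define
$$U(z)=\begin{cases}V(z),&0\le z\le G,\\ V(G)+\theta(z-G),&z\ge G.\end{cases}$$
If $G=0$ then $U=0$. Otherwise, by (5), the linear part of $U$ extends the chord of $V$ over $[G,2G]$. In both cases $U$ is nonnegative and convex, $U\ge V$ on $[0,2G]$, and $U(1)=G+V(G)$.

Give an item $x\in B_j$ the weight
$$w(x)=U(g_j+x)-U(g_j).$$

**Lemma 5.** Every feasible set has weight at most $G+V(G)$.

*Proof.* As in [6], list its items $x_1,\dots,x_n$ in the reverse of the order in which SS packs them. Put $y_i=1-(x_1+\dots+x_i)$, so $y_0=1$. If $x_i\in B_j$, then (3) applied to $\{x_1,\dots,x_i\}$ gives $g_j\le y_i$. By convexity,
$$w(x_i)\le U(y_i+x_i)-U(y_i)=U(y_{i-1})-U(y_i).$$
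The sum telescopes to at most $U(1)$. ∎

**Lemma 6.** We have $w(B_j)\ge g_j$ for $j<N$, and $g_N-w(B_N)<1-\theta$.

*Proof.* Every item $x$ in the last two bins has weight $\theta x$. So $w(B_{N-1})=\theta(1-G)=G$. The set $B_{N-1}\cup B_N$ is infeasible by (3), so $s(B_N)>G$. Therefore
$$g_N-w(B_N)=1-(1+\theta)s(B_N)<1-(1+\theta)G=1-\theta .$$

Now let $j\le N-2$, and write $g=g_j$ and $T=T_j$. Weights are nonnegative, so we may assume $g>0$. Define
$$E(x)=U(g+x)-U(g)-\frac{gx}{1-g},\qquad F(x)=V(g+x)-V(g)-\frac{gx}{1-g}.$$
Since $s(B_j)=1-g$, we must show that $\sum_{x\in B_j}E(x)\ge0$.

By Lemma 4(a), $g+T\le G$. Hence $E\ge F$ on $[0,g+T]$. By (5), $F(0)=F(g)=0$. Since $F'$ is convex,
$$0=\int_0^gF'(x)\,dx\le\frac g2\bigl(F'(0)+F'(g)\bigr).\tag{6}$$

Each tiny item satisfies $E(x)\ge F(x)\ge xF'(0)$. So the tiny items contribute at least $TF'(0)$.

The function $E$ is convex with $E(0)=0\le E(g)$, so it is nonnegative and nondecreasing for $x\ge g$. Thus all non-tiny items contribute nonnegatively. The item $a$ from Lemma 4(b) contributes
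$$E(a)\ge E(g+T)\ge F(g+T)\ge TF'(g).$$
The total is at least $T(F'(0)+F'(g))$, which is nonnegative by (6). ∎

Apply Lemma 5 to the $m$ bins of an optimal packing. Together with (2) and Lemma 6, this gives
$$N<\varphi(G),\qquad\text{where }\ \varphi(z)=m\bigl(1+z+V(z)\bigr)+1-\frac z{1-z}.$$
On $[0,\frac12]$ we have $\varphi'(z)\ge m-(1-z)^{-2}\ge0$, because $m\ge4$. Hence
$$N<\varphi(u)=\lambda_tm+1-\frac1t .$$
This proves Theorem 1. ∎

## 3. Proof of Theorem 2

Fix $m$ and a depth $R\ge2$. Put $b_1=t-1$. For $k\ge2$, define $n_k$ and $b_k$ by division with remainder:
$$m+2b_{k-1}=n_k(K_k-1)+b_k,\qquad0\le b_k\le K_k-2 .$$
The instance has $t(m-1)+1$ items of level 1, and $n_k(K_k-1)$ items of level $k$ for $2\le k\le R$. An item of level $k$ has *nominal size* $u_k$ and actual size $u_k+\varepsilon$, where $\varepsilon>0$ is sufficiently small.

**The optimum is $m$.** The items of level 1 alone need $m$ bins. We pack all items into $m$ bins level by level, with the following invariant. After level $k$, bin $i$ has nominal free space $(e_i+1)u_k$, where the $e_i$ are nonnegative integers with sum $b_k$.

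For level 1, put $t$ items into each of $m-1$ bins and one item into the last bin. For the next step, note that a bin with nominal free space $(e_i+1)u_k$ can take $2e_i+1$ items of level $k+1$ and still keep nominal free space $u_{k+1}$. This gives $m+2b_k$ places. We fill all but $b_{k+1}$ of them, which restores the invariant. At the end every bin has positive nominal free space, so the packing is feasible for small $\varepsilon$.

**The run of SS.** Suppose that the deepest level with unpacked items is $k\ge2$. A feasible set of unpacked items has nominal size less than 1 and divisible by $u_k$. It therefore has nominal size at most $1-u_k$ and at most $K_k-1$ items. Both bounds are attained simultaneously only by $K_k-1$ items of level $k$. So SS uses $n_k$ bins for level $k$, for $k=R,\dots,2$, and then $m$ bins for level 1.

Now substitute $n_k=(m+2b_{k-1}-b_k)/(K_k-1)$ into $m+\sum_{k=2}^Rn_k$, and use
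$$\frac1{K_k-1}-\frac2{K_{k+1}-1}=\frac1{(K_k-1)(K_{k+1}-1)},\qquad\frac{b_R}{K_R-1}<1 .$$
Letting $R\to\infty$, we obtain
$$f_t(m)\ge\lambda_tm+\frac{2(t-1)}{2t+1}-1-\Lambda,\qquad\Lambda=\sum_{k\ge2}\frac{b_k}{(K_k-1)(K_{k+1}-1)}.\tag{7}$$

**Part 1.** We have $\Lambda\le\sum_{k\ge3}1/(2^k-1)=\lambda-\frac43<\frac13$. Also
$$\Bigl(1-\frac1t\Bigr)-\frac{2(t-1)}{2t+1}=\frac{t-1}{t(2t+1)}<\frac13 .$$
The claim follows from (7).

**Part 2.** For $t=1$,
$$\Lambda\le\sum_{k\ge1}\frac{2^k-2}{(2^k-1)(2^{k+1}-1)}=\sum_{k\ge1}\Bigl(\frac3{2^{k+1}-1}-\frac1{2^k-1}\Bigr)=2\lambda-3 .$$
Whenever the fractional part of $\lambda m$ exceeds $\Lambda$, (7) gives $f_1(m)>\lfloor\lambda m\rfloor-1$. Then $f_1(m)=\lfloor\lambda m\rfloor$ by Theorem 1. Erdős [7] proved that $\lambda$ is irrational. So the fractional parts of $\lambda m$ are equidistributed, which gives the stated density.

**Part 3.** Let $t=1$, fix $j\ge2$, and let $m$ be a multiple of $\prod_{k\le j}(2^k-1)$. Then $b_k=0$ for $k\le j$, so $\Lambda<2^{-j}$. By irrationality, for infinitely many such $m$ the fractional part of $\lambda m$ lies in $(2^{-j},2^{1-j})$. For these $m$ we have $f_1(m)=\lfloor\lambda m\rfloor>\lambda m-2^{1-j}$. Since $j$ is arbitrary, the claim follows from Theorem 1. ∎

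## 4. The constants for the price of anarchy

When an index $k$ is fixed, we omit it and use primes for the indices $k+1$ and $k+2$. Thus $K'=2K$ and $u'=u/2$. Define
$$C_k=\sum_{j\ge k}\frac{2^{j-k}q_j}{Q_k\cdots Q_j},\qquad\text{so that}\qquad C=\frac{q+2C'}{q(K-1)+1}.\tag{8}$$
The map $z\mapsto(q+2z)/Q$ sends $[0,\frac1{2K-1}]$ into $[0,\frac1{K-1})$. Applying this to partial sums shows that the series converge and that $C\le1/(K-1)$ for every $k$. Applying it once more gives $C<1/(K-1)$.

Put
$$c=C-u,\qquad r=Kc,\qquad p=u-(K-1)c,\qquad H=\begin{cases}c+tp,&k=1,\\ c+qp,&k\ge2.\end{cases}$$
Since $Q_1=t^3+1$, we have $\rho_t=(t+1)C_1=1+r_1$.

**Lemma 7.**

- (a) For every $k$, $u^2\le c<u/(K-1)$. Consequently $0<p\le c\le H$ and $r\le1$.
- (b) $H+2c'=2c$ for $k\ge2$, and $tH_1+2c_2=r_1$.
- (c) For every $k$, $H\ge u/(K-1)=u^2/(1-u)$.
- (d) For every $k$, $2H'\le c$. Consequently $K'H'\le r\le KH$.
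- (e) $4H_2\le H_1+2c_2$.

*Proof.* (a) The upper bound restates $C<1/(K-1)$. For the lower bound, $C'\ge q'/Q'\ge u'$, so $C\ge(q+u)/Q$. Since
$$(u+u^2)Q=q+u-(q-1)u^2\le q+u,$$
we get $C\ge u+u^2$.

(b) Rearranging (8) gives $q(1-(K-1)C)=C-2C'$, that is, $qp=c-2c'$. Both identities follow.

(c) We have $H\ge c+p/(K-1)=u/(K-1)$.

(d) By (b) and (a),
$$2H'=4c'-4c''\le\frac2{K(2K-1)}-\frac1{4K^2}.$$
For $K\ge3$ this is at most $1/K^2\le c$. If $K=2$, then $t=k=1$ and the right side is $13/48$. In this case $\frac12-c=p=c-2c'$, so $c=\frac14+c'\ge\frac5{16}>\frac{13}{48}$.

(e) With $K=K_1$, parts (b), (a) and (c) give
$$4H_2-2c_2=6c_2-8c_3\le\frac3{K(2K-1)}-\frac1{2K^2}=\frac{4K+1}{2K^2(2K-1)}\le\frac1{K(K-1)}\le H_1.\qquad∎$$

**Comparison with (1).** We have $\rho_t=(t^2+2C_2)/(t^2-t+1)$ and $C_2<1/(2t+1)$. So $\rho_t$ is strictly below the upper bound in (1).

Since $2C'<1/(K-1)$, the last fraction in (8) is strictly increasing in $q$. Hence $C_k\ge(1+2C_{k+1})/K_k$, with strict inequality for $k\ge3$. Iterating gives $2C_2>\sum_{j\ge1}(K_1\cdots K_j)^{-1}$. So $\rho_t$ is strictly above the lower bound in (1).

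## 5. The upper bound in Theorem 3

Fix a Nash equilibrium. We may assume that it has at least three bins. For distinct bins $B,B'$ and an item $x\in B$, the equilibrium condition says
$$x>g(B')\qquad\text{or}\qquad x+g(B)\le g(B').\tag{9}$$
In particular, $x>g(B')$ whenever $g(B)\ge g(B')$.

### 5.1 Levels

We discard some bins and divide the others into levels, working in rounds.

**Round 1.** Discard three bins with the largest gaps, $\gamma_1\ge\gamma_2\ge\gamma_3$, and put $G_1=\gamma_3$. An item of the first of these bins fits into no other bin. Hence $\gamma_1+\gamma_2<1$, and every other bin contains at least $t$ items. All items of the second bin exceed $G_1$, so $1>tG_1+\gamma_2\ge(t+1)G_1$. Thus $G_1<u_1$. *Level 1* consists of the undiscarded bins in which all items exceed $G_1$.

**Round $k\ge2$.** Consider the bins not yet discarded or assigned to a level. Each such bin $B$ contains an item $x\le G_{k-1}$. Since $G_{k-1}$ is the gap of a discarded bin, (9) gives $x+g(B)\le G_{k-1}$.

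If at most one bin remains, discard it and stop. Otherwise discard two remaining bins with the largest gaps, and call these gaps $\gamma\ge G_k$. The item $x$ just described in the first of them also satisfies $x>G_k$. Therefore
$$2G_k\le G_k+\gamma<G_{k-1}.$$
*Level $k$* consists of the remaining bins in which all items exceed $G_k$.

By induction, $G_k<u_k$. The bins discarded in round $k\ge2$ have total gap at most $G_{k-1}$. So the total gap of all discarded bins is at most
$$1+u_1+\sum_{k\ge1}u_k=1+3u_1\le\frac52.\tag{10}$$

An item has the level of its bin. An item $x$ of level $k\ge2$ is *double* if $x>G_{k-1}$, and *single* otherwise. All items of level 1 are single. The *multiplicity* $\nu(x)$ is 1 for a single item and 2 for a double item. Every bin $B$ of level $k$ satisfies
$$g(B)\le G_k<u_k,\qquad x>\nu(x)G_k\quad\text{for all }x\in B.\tag{11}$$
If $k\ge2$, then (9) also gives
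$$x+g(B)\le G_{k-1}<2u_k\quad\text{for all single }x\in B.\tag{12}$$

### 5.2 Weights

Items of discarded bins have weight zero and are ignored from now on. Fix a level $k$ and put $A=u-G_k>0$. The *deviation* of an item of this level is
$$d(x)=x-\nu(x)u .$$
By (11), $d(x)>-\nu(x)A$. Call the level *critical* if $(1+r)A<p$.

If the level is not critical, put $w(x)=rx$.

If the level is critical, put $\sigma=p/A-1$, so that $\sigma>r$. Define
$$\ell(x)=rx+(\sigma-r)d(x)=\nu(x)c+\sigma d(x),$$
and
$$w(x)=\begin{cases}\min\{\ell(x),\,H\},&x\text{ single},\\ \min\{\ell(x),\,KHx\},&x\text{ double}.\end{cases}$$

Call an item of a critical level *capped* if $w(x)<\ell(x)$. A capped item has $d(x)>0$. Indeed, if $d(x)\le0$, then $\ell(x)\le\nu(x)c$ and $\ell(x)\le rx$, so neither cap applies.

Put $\mu=K(c-p)$. By Lemma 7(a), $0\le\mu\le r\le1$. Every uncapped item of a critical level satisfies
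$$w(x)\ge\nu(x)(c-p)\qquad\text{and}\qquad w(x)\ge\mu x.\tag{13}$$
The first inequality holds because $\sigma A\le p$. The second follows from the first if $d(x)\le0$, and from $w(x)\ge rx$ if $d(x)>0$. In particular, all weights are nonnegative.

### 5.3 The weights pay for the gaps

**Lemma 8.** Every undiscarded bin $B$ satisfies $w(B)\ge g(B)$.

*Proof.* Let $B$ have level $k$. Write $g=g(B)=u-D$, so that $D\ge A$ and $s(B)=1-u+D$. We use repeatedly that
$$r(1-u)=(K-1)c=u-p .$$

If the level is not critical, then $(1+r)D\ge p$, and so $w(B)=u-p+rD\ge u-D$.

Suppose the level is critical. Let $n$ be the total multiplicity of the items of $B$. Every item satisfies $x+w(x)\ge\nu(x)u$. For a capped item this holds because $d(x)>0$. For an uncapped item,
$$x+w(x)=\nu(x)(u+c)+\frac pA\,d(x)\ge\nu(x)(u+c-p)\ge\nu(x)u .$$
So if $n\ge K$, then $s(B)+w(B)\ge1$ and we are done. Assume that $n\le K-1$. There are four cases.

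*Case 1: no item is capped.* The deviations sum to $s(B)-nu\ge D$. Hence
$$w(B)\ge r(1-u+D)+(\sigma-r)D=u-p+\sigma D\ge u-D,$$
because $(\sigma+1)D=pD/A\ge p$.

*Case 2: $k=1$ and some item is capped.* The bin has at least $t$ items, and $n\le K-1=t$, so it has exactly $t$ items. By (13) and $H\ge c$,
$$w(B)\ge H+(t-1)(c-p)=tc+p=u\ge g .$$

*Case 3: $k\ge2$, exactly one item is capped, and it is single.* By (12), the other items have total size greater than $1-2u$. Their total multiplicity is at most $K-2$, so their total deviation is positive. Their weight is therefore at least $r(1-2u)=(K-2)c$. Since $q\ge1$,
$$w(B)\ge(K-2)c+H=(K-1)c+qp\ge u\ge g .$$

*Case 4: $k\ge2$ and the capped items have total multiplicity at least 2.* By (12), every single item has size less than $u+D$. Put
$$\beta=H-\mu(u+D)=\frac{Kp}2-\mu D .$$
A capped single item satisfies $w(x)-\mu x\ge\beta$. A capped double item has $x>2u$, so it satisfies
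$$w(x)-\mu x=(KH-\mu)x\ge2(H-\mu u)\ge2\beta .$$
If $\beta\ge0$, these bounds and (13) give
$$w(B)\ge\mu(1-u+D)+2\beta=(K-1)(c-p)+Kp-\mu D=u-\mu D\ge g .$$
If $\beta<0$, then every item satisfies $w(x)/x\ge H/(u+D)$. For uncapped items this follows from (13), since now $\mu>H/(u+D)$. For capped single items it follows from $x<u+D$. For capped double items the ratio equals $H/u$. By Lemma 7(c),
$$w(B)\ge\frac{(1-u)H}{u+D}\ge\frac{u^2}{u+D}\ge u-D=g.\qquad∎$$

### 5.4 The weight of a feasible set

Every item of level $k$ satisfies $w(x)\le K_kH_kx$. This is immediate for noncritical levels and for double items. For a single item of a critical level, use $w(x)\le rx$ if $x\le u$, and $w(x)\le H$ if $x>u$. By Lemma 7(d), it follows that
$$w(x)\le K_{k+1}H_{k+1}\,x\le r_kx\qquad\text{for all items of level greater than }k.\tag{14}$$

For a set $S$ of items of levels at least $k$, let $\Delta_k(S)$ be the total deviation of its items of level $k$. From (14) and the definition of the weights,
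$$w(S)\le r_k\,s(S)\qquad\text{if level }k\text{ is not critical or }\Delta_k(S)\le0.\tag{15}$$

**Lemma 9.** Let $k\ge2$. If $S$ consists of items of levels at least $k$ and $s(S)\le2u_k$, then $w(S)\le2c_k$.

*Proof.* We use downward induction on $k$. Beyond the last level, $S$ is empty.

Since $2ur=2c$, by (15) we may assume that level $k$ is critical and $\Delta_k(S)>0$. Let $n$ be the total multiplicity of the items of level $k$ in $S$. Then $n\ge1$ and $nu+\Delta_k(S)\le2u$, so $n=1$.

Thus $S$ has exactly one item of level $k$, which is single and larger than $u$. Its weight is at most $H$. The other items have total size less than $u=2u'$. By induction and Lemma 7(b), $w(S)\le H+2c'=2c$. ∎

**Lemma 10.** Every feasible set $S$ satisfies $w(S)\le r_1$.

*Proof.* By (15) we may assume that level 1 is critical and $\Delta_1(S)>0$. Let $S$ have $n$ items of level 1. Their total size exceeds $nu_1$. So $n\le t$, and the other items have total size less than $(t+1-n)u_1$.

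If $n=t$, then Lemma 9 and Lemma 7(b) give $w(S)\le tH_1+2c_2=r_1$.

If $n\le t-1$, then (14) and parts (d), (e) and (b) of Lemma 7 give
$$w(S)\le nH_1+2(t+1-n)H_2\le(t-1)H_1+4H_2\le tH_1+2c_2=r_1.\qquad∎$$

By Lemma 10, the total weight is at most $r_1\mathrm{OPT}$. By Lemma 8 and (10), the total gap is at most $r_1\mathrm{OPT}+5/2$. By (2), the equilibrium therefore has at most
$$(1+r_1)\,\mathrm{OPT}+\frac52=\rho_t\,\mathrm{OPT}+\frac52$$
bins.

## 6. The lower bound in Theorem 3

Fix a depth $R\ge2$ and a positive multiple $n$ of $Q_2\cdots Q_R$. We build an equilibrium with levels $1,\dots,R$.

Each bin of level $k$ contains $K_k-1$ items. Each of them has size $u_k+e\,\delta_k$ for an integer $e$, called its *offset*. Here $\delta_k=\delta^{R+1-k}$, and $\delta>0$ is chosen sufficiently small after all offsets are fixed. Thus $\delta_j/\delta_k\to0$ as $\delta\to0$ whenever $j<k$. For small $\delta$, all sizes lie in $(0,\alpha]$ and all these bins are feasible.

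### The bins

**Level 1.** Put $L=t(t-1)n$ and $M=L+1$.

- There are $tn$ *source bins*. Each has one *special* item of offset $(t+1)M$, and $t-1$ items of offset $-M$. Its total offset is $2M$.
- There are $L$ *ordinary bins* (none if $t=1$). The $i$-th has items of offsets $M+i$ and $-(i-1)$, and $t-2$ items of offset 0. Its total offset is $M+1$.

This level has $t^2n$ bins.

**Level $k\ge2$.** Here $K=K_k$ is even and at least 4. Put
$$a_k=\frac{2^{k-2}n}{Q_2\cdots Q_k},\qquad L=(K-3)a_k,\qquad M=KL .$$

- There are $a_k$ *source bins*. Each has two *special* items of offset $KM$, and $K-3$ items of offset $-M$. Its total offset is $(K+3)M$.
- There are $L$ *ordinary bins*. The $i$-th has items of offsets $M-1$, $iK$ and $-(i-1)K-1$, and $K-4$ items of offset $-1$. Its total offset is $M+2$.

This level has $(K-2)a_k=2q_ka_k$ bins.

The following properties are immediate from these lists, where $M$ is the value for the level in question.

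- **(P1)** Every item has offset at least $-M$, and every bin has total offset greater than $M$.
- **(P2)** At a level $k\ge2$, removing any one item from a bin leaves total offset at least 1.

### The packing is an equilibrium

Let $x$ lie in a bin $B$ of level $k$, and let $B'\ne B$ have level $j$.

- If $j=k$, then $s(B')+x>1$ by (P1), so $x$ does not fit into $B'$.
- If $j>k$, then $s(B')+x\to1-u_j+u_k>1$ as $\delta\to0$, so again $x$ does not fit.
- If $j<k$, then (P2) gives $s(B)-x\ge1-u_{k-1}+\delta_k$, while $s(B')=1-u_j+O(\delta_j)$. For small $\delta$ we get $s(B')+x<s(B)$, so the move does not help.

### A packing with few bins

First take the non-special items of level 1, which exist only if $t\ge2$. For $1\le i<L$, form a bin from items of offsets $-M$, $M+i$ and $-i$, together with $t-2$ items of offset 0. Its size is exactly 1. This leaves $t+1$ non-special items of level 1, which get one bin each.

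Put the $tn$ special items of level 1 into $n$ bins, $t$ per bin, and call these bins *open*. We maintain the following invariant: before level $k\ge2$ is packed, there are exactly $Q_ka_k$ open bins, each with free space $2u_k-O(\delta_{k-1})$. It holds for $k=2$, since $Q_2a_2=n$.

At level $k$, all but two of the non-special items can be grouped into pairs of total offset at most $-1$:

- pair each offset $-M$ with an offset $M-1$;
- pair $iK$ with $-iK-1$, for $1\le i<L$;
- pair the $K-4$ additional items of offset $-1$ in each ordinary bin among themselves.

The two unpaired items get one bin each. A pair has size at most $2u_k-\delta_k$, so it fits into an open bin when $\delta$ is small. A special item also fits into an open bin. The number of pairs plus the number of special items is at most
$$\frac{(K-1)(K-2)a_k-2a_k}2+2a_k=Q_ka_k .$$
So we can put each pair and each special item into a different open bin.

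Keep open only the $2a_k$ bins that received a special item. Each has free space $u_k-O(\delta_k)$, and $2a_k=Q_{k+1}a_{k+1}$ for $k<R$. So the invariant is maintained.

Altogether,
$$\mathrm{OPT}\le(t^2-t+1)n+t+1+2R,$$
whereas the number of bins in the equilibrium is
$$t^2n+\sum_{k=2}^R2q_ka_k=n\left(t^2+\sum_{k=2}^R\frac{2^{k-1}q_k}{Q_2\cdots Q_k}\right).$$
As $n\to\infty$, the total size, and hence OPT, tends to infinity. Letting $n\to\infty$ and then $R\to\infty$ gives $\mathrm{PoA}(\alpha)\ge\rho_t$. Together with Section 5, this proves Theorem 3. ∎
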